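\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title[Heegaard splittings and solvable concordance]{Heegaard splittings and solvable concordance of links in homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2018 Davis proved that, for every $n$, each link in a homology 3-sphere $M$ is $n$-solvably concordant to a link in $S^3$. We give a shorter proof. Because $\pi_1(M)$ is perfect, any handlebody in $M$ can be isotoped so that its loops lie arbitrarily deep in the derived series of the link group. Applied to one side of a Heegaard splitting, this shows that a single cobordism from $M$ to $S^3$ serves for all links and all $n$. As an application we see that the solvable concordance can be chosen smooth exactly when the Rohlin invariant of $M$ vanishes.
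\end{abstract}

\maketitle

\section{Introduction and statement of main results}

In \cite{Levine}, A.~Levine found a knot in the boundary of a smooth contractible 4-manifold which cannot be joined to a knot in $S^3$ by a smooth annulus in any smooth homology cobordism. To our knowledge it is still open whether this can happen in the topological category. Davis \cite{Davis20} showed that the solvable filtration of Cochran-Orr-Teichner \cite{COT} cannot detect such an example. The purpose of this paper is to give a simpler proof of his theorem.

Write $\C$ for the topological concordance group of knots in $S^3$. Write $\widehat\C$ for the group of knots in homology spheres, where two knots are identified if they cobound a locally flat annulus in a topological homology cobordism. The $n$-solvable knots form subgroups $\F_n\le\C$ and $\widehat\F_n\le\widehat\C$, and $K\mapsto(S^3,K)$ defines a homomorphism $\Psi:\C\to\widehat\C$.

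\begin{theorem}[Davis \cite{Davis20}]\label{thm:knot}
For each $n\ge0$ the induced map $\Psi:\C/\F_n\to\widehat\C/\widehat\F_n$ is a bijection.
\end{theorem}

For links, the quotient by $\widehat\F_n$ is replaced by the relation $\simeq_n$ of $n$-solvable concordance, recalled in Section~\ref{sect:defn}. Let $\C^\mu$ and $\widehat\C^\mu$ be the analogues of $\C$ and $\widehat\C$ for links with $\mu$ components.

\begin{theorem}[Davis \cite{Davis20}]\label{thm:link}
Given a link $L$ in a homology sphere $M$ and an integer $n\ge0$, some link $L'\subseteq S^3$ satisfies $(M,L)\simeq_n(S^3,L')$. Hence $\Psi:\C^\mu/{\simeq_n}\to\widehat\C^\mu/{\simeq_n}$ is a bijection.
\end{theorem}

We know of two earlier proofs. The one in \cite{Davis20} applies a theorem of Smythe \cite{Smythe} $n+1$ times to enclose $L$ in a tower of handlebodies. It then uses Kirby calculus to find surgeries after which the largest handlebody lies in a ball, builds geometrically dual surfaces in the trace of these surgeries, and finishes with a homology cobordism supplied by Freedman's work. The one in \cite{Davis25} passes through a stronger theorem on symmetric Whitney towers, which rests on the relative Whitney trick of Davis-Orson-Park \cite{DOP}.

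Both proofs make a 4-dimensional construction tailored to $L$ and $n$. We instead fix a standard cobordism from $M$ to $S^3$ at the outset, and only move $L$ by an isotopy. The one geometric step is Proposition~\ref{prop:isotopy}, which amounts to band summing curves with meridians. It takes the place of Smythe's theorem, the tower of handlebodies and the surgery diagrams, and no dual surfaces or Whitney disks have to be built. The cobordism comes from two classical existence theorems, neither of which involves a link: one for even surgery presentations, and Freedman's for closed 4-manifolds. The proof shows in addition that the cobordism in Theorem~\ref{thm:link} may be taken simply connected and independent of $L$ and $n$.

Freedman's theorem contributes only a closed connected summand, so it is easy to say when it can be avoided.

\begin{theorem}\label{thm:smooth}
Let $L$ be a link in a homology sphere $M$ and let $n\ge0$. A smooth $n$-solvable concordance from $(M,L)$ to some link in $S^3$ exists if and only if the Rohlin invariant of $M$ is zero.
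\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sect:defn} contains the definitions and two formal consequences of them. In Section~\ref{sect:proof} we describe the isotopy and the cobordism, and then prove Theorems~\ref{thm:link} and~\ref{thm:knot}. Section~\ref{sect:app} proves Theorem~\ref{thm:smooth}. For Theorem~\ref{thm:link} one needs only Propositions~\ref{prop:criterion}, \ref{prop:isotopy} and~\ref{prop:cobordism}.

\subsection{Acknowledgements}
We owe to \cite{Davis20} the plan of attaching 2-handles in a region whose loops lie deep in the derived series of the link group, with $L\times[0,1]$ as the concordance. Propositions~\ref{prop:knots} and~\ref{prop:criterion} are variants of standard arguments which also appear there. Band summing with a meridian is the familiar finger move, used for links in homology spheres in \cite{DOP,Davis25}.

\section{The solvable filtration and solvable concordance}\label{sect:defn}

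Manifolds are oriented, links are ordered and oriented, and homology is integral unless indicated. Until Section~\ref{sect:app}, 4-manifolds need not be smooth. Surfaces in them are proper and locally flat. We write $E(\cdot)$ for the exterior of a link or a surface. An intersection form is \emph{hyperbolic} if it has a basis $x_1,y_1,\dots,x_k,y_k$ with $x_i\cdot x_j=y_i\cdot y_j=0$ and $x_i\cdot y_j=\delta_{ij}$.

The derived series of a group $G$ is given by $G^{(0)}=G$ and $G^{(n+1)}=[G^{(n)},G^{(n)}]$. A homomorphism carries each term into the corresponding term, and a surjection carries it onto that term. These subgroups are normal, so it makes sense to say that an unbased loop in a connected space $Y$ lies in $\pi_1(Y)^{(n)}$.

Let $Y$ be a compact connected 4-manifold, let $G=\pi_1(Y)$, and let $\widetilde Y$ be the cover corresponding to $G^{(n)}$. On $H_2(\widetilde Y)=H_2(Y;\Z[G/G^{(n)}])$ we have the form
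\[
\lambda_n(x,y)=\sum_{g\in G/G^{(n)}}(x\cdot gy)\,g.
\]
Classes $x_1,y_1,\dots,x_k,y_k\in H_2(\widetilde Y)$ are \emph{$n$-Lagrangians and $n$-duals in $Y$} if $\lambda_n(x_i,x_j)=\lambda_n(y_i,y_j)=0$ and $\lambda_n(x_i,y_j)=\delta_{ij}$.

\begin{definition}[\cite{COT,Davis20}]\label{defn:solvable}
A knot $(M,K)$ belongs to $\widehat\F_n$ if its $0$-surgery bounds a compact spin 4-manifold $Y$, called an \emph{$n$-solution}, with two properties:
\begin{enumerate}
\item $H_1(Y)$ is infinite cyclic, generated by a meridian of $K$;
\item some collection of $n$-Lagrangians and $n$-duals in $Y$ projects to a basis of $H_2(Y)$.
\end{enumerate}
The same condition for knots in $S^3$ defines $\F_n$, so that $\F_n=\Psi^{-1}(\widehat\F_n)$.
\end{definition}

\begin{definition}[\cite{Davis20}]\label{defn:concordance}
Let $(M,L)$ and $(N,J)$ be $\mu$-component links in homology spheres. An \emph{$n$-solvable concordance} between them is a pair $(W,C)$ in which:
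\begin{enumerate}
\item $W$ is a compact connected spin cobordism from $M$ to $N$ with $H_1(W)=0$;
\item $C\subseteq W$ consists of $\mu$ disjoint embedded annuli, the $i$th bounded by $L_i$ and the reverse of $J_i$;
\item some collection of $n$-Lagrangians and $n$-duals in $E(C)$ maps to a basis of $H_2(W)$.
\end{enumerate}
When one exists we write $(M,L)\simeq_n(N,J)$.
\end{definition}

The first proposition is needed only to pass from Theorem~\ref{thm:link} to Theorem~\ref{thm:knot}. In it $-(N,J)$ is the inverse of $(N,J)$ in $\widehat\C$, obtained by reversing both orientations.

\begin{proposition}\label{prop:knots}
If $(W,C)$ is an $n$-solvable concordance between knots $(M,K)$ and $(N,J)$, then $E(C)$ is an $n$-solution for $(M,K)\#-(N,J)$.
\end{proposition}

\begin{proof}
By excision, $H_*(M,E(K))\to H_*(W,E(C))$ is an isomorphism. As $H_2(E(K))=0$, the map $H_3(M)\to H_3(M,E(K))$ is onto, and hence so is $H_3(W)\to H_3(W,E(C))$. Thus $H_2(E(C))\to H_2(W)$ is injective. It is also onto, by Definition~\ref{defn:concordance}(3), so the given $n$-Lagrangians and $n$-duals project to a basis of $H_2(E(C))$. Since $H_1(W)=0$, the sequence of the pair now gives $H_1(E(C))\cong H_2(W,E(C))\cong\Z$, generated by a meridian.

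Deleting from $W$ a neighborhood of a spanning arc of $C$ turns $C$ into a disk bounded by $(M,K)\#-(N,J)$, without changing its exterior. So the boundary of the spin manifold $E(C)$ is an integral surgery on this knot. The coefficient is $0$, because the meridian has infinite order in $H_1(E(C))$.
\end{proof}

The second proposition says that condition (3) holds whenever all of $H_2(W)$ is carried by a submanifold which lifts to the relevant cover.

\begin{proposition}\label{prop:criterion}
Let $(W,C)$ satisfy (1) and (2) of Definition~\ref{defn:concordance}, and suppose that the intersection form of $W$ is hyperbolic. Suppose that $V\subseteq E(C)$ is a connected 4-dimensional submanifold such that $H_2(V)\to H_2(W)$ is onto and every loop in $V$ lies in $\pi_1(E(C))^{(n)}$. Then $(W,C)$ is an $n$-solvable concordance.
\end{proposition}

\begin{proof}
In the cover of $E(C)$ corresponding to $\pi_1(E(C))^{(n)}$, the preimage of $V$ is a disjoint union of copies of $V$, freely permuted by the deck group. Represent a hyperbolic basis of $H_2(W)$ by cycles in $V$ and lift them all to the same copy. For two of these lifts, only $g=1$ contributes to $\lambda_n$, and it contributes the intersection number of the original cycles in $W$. So the lifts are $n$-Lagrangians and $n$-duals.
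\end{proof}

\section{The proof of Theorem \ref{thm:link}}\label{sect:proof}

We begin with the 3-dimensional result, which will be used twice. Note that the isotopy in it is allowed to pass $A$ through $B$.

\begin{proposition}\label{prop:isotopy}
Let each of $A$ and $B$ be a finite disjoint union of handlebodies in a homology sphere $M$, and let $n\ge0$. There is a diffeomorphism $\varphi$ of $M$, isotopic to the identity, such that $\varphi(A)$ misses $B$ and every loop in $\varphi(A)$ lies in $\pi_1(M-B)^{(n)}$.
\end{proposition}

\begin{proof}
View $A$ as a regular neighborhood of a graph $\Gamma$ whose components are wedges of circles. As $B$ is also a regular neighborhood of a graph, general position lets us isotope $\Gamma$ off $B$. Since $A$ can be shrunk into any neighborhood of $\Gamma$, it is enough to isotope each circle $c$ of $\Gamma$ into $\pi_1(M-B)^{(n)}$ while keeping the other circles fixed.

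Let $\pi=\pi_1(M-B)$, based at the vertex on $c$, and let $R$ be the kernel of $\pi\to\pi_1(M)$. We recover $M$ from the closure of $M-B$ by attaching 2-handles, whose cores are meridian disks of $B$, and then 3-handles. So $\pi\to\pi_1(M)$ is onto, and $R$ is normally generated by the boundaries of these disks. Because $H_1(M)=0$, the group $\pi_1(M)$ is perfect, and so $\pi^{(n)}$ maps onto $\pi_1(M)^{(n)}=\pi_1(M)$. Therefore
\[
r\,[c]\in\pi^{(n)}\quad\text{for some } r\in R.
\]

This $r$ is a product of elements of the form $m=[\tau\cdot\bdry D\cdot\tau^{-1}]$. Here $D$ is a meridian disk of $B$ with either orientation, extended slightly beyond $B$, and $\tau$ is a path in $M-B$ from the vertex to $\bdry D$. It remains to change $[c]$ to $m[c]$ by an isotopy. Slide the initial point of $\tau$ a little way along $c$, and homotope $\tau$ in $M-B$ to an embedded arc whose interior misses $\Gamma\cup D$. Band sum $c$ with $\bdry D$ along $\tau$, giving the band a half twist if the orientations require it. The new circle lies in $M-B$ and represents $m[c]$. The union of the band and $D$ is an embedded disk meeting $\Gamma$ only in an arc of $c$, and pushing that arc across the disk is the desired ambient isotopy of $M$.
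\end{proof}

Next we choose the cobordism. We use the following two theorems.
\begin{itemize}
\item[(K)] Every closed connected oriented 3-manifold bounds a smooth spin 4-manifold made of one 0-handle and some 2-handles \cite{Kaplan}; see also \cite[Section 5.7]{GS}.
\item[(F)] Every unimodular symmetric bilinear form over $\Z$ is the intersection form of a closed simply connected topological 4-manifold \cite[Theorem 1.5]{Freedman}.
\end{itemize}

\begin{proposition}\label{prop:cobordism}
For every homology sphere $M$ there is a simply connected spin cobordism $W=W_0\#Z$ from $M$ to $S^3$ with hyperbolic intersection form, where $W_0$ is obtained from $M\times[0,1]$ by attaching 2-handles to $M\times\{1\}$, and $Z$ is closed and simply connected.
\end{proposition}

\begin{proof}
Delete the 0-handle from a manifold given by (K), and turn the remaining handles upside down. This gives a simply connected spin cobordism $W_0$ of the required shape. Its intersection form $Q$ is even, and is unimodular since $\bdry W_0$ consists of homology spheres. By (F) there is a closed simply connected $Z$ with form $-Q$, and $Z$ is spin since $Q$ is even.

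The form $Q\oplus-Q$ of $W_0\#Z$ is hyperbolic by the following standard computation. Take a basis $e_i$ for $Q$, let $e_i^*$ be its $Q$-dual basis, and write $Q(e_i,e_j)=a_{ij}+a_{ji}$ with $a_{ij}\in\Z$. Then $x_i=(e_i^*,e_i^*)$ and $y_i=(e_i,0)-\sum_j a_{ij}x_j$ form a hyperbolic basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Let $W=W_0\#Z$ be as in Proposition~\ref{prop:cobordism}, and choose a Heegaard splitting $M=H\cup H'$.

First apply Proposition~\ref{prop:isotopy} with $1$ in place of $n$, taking $A$ to be the solid tori along which the 2-handles are attached and $B=H'$. Replace the splitting by its image under $\varphi^{-1}$. Then
\begin{itemize}
\item[(a)] the 2-handles are attached inside $H$, along curves which are nullhomologous in $H$.
\end{itemize}
Now apply Proposition~\ref{prop:isotopy} with the given $n$, taking $A=H$ and $B$ a tubular neighborhood of $L$. Replace $L$ by the isotopic link $\varphi^{-1}(L)$; this is harmless, since the isotopy can be absorbed in a collar of $M$. Then
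\begin{itemize}
\item[(b)] $H\subseteq E(L)$, and every loop in $H$ lies in $\pi_1(E(L))^{(n)}$.
\end{itemize}

The 2-handles miss $L\times\{1\}$, so the annuli $C=L\times[0,1]$ run from $L$ to a link $L'$ in the other boundary component $S^3$. Form the connected sum with $Z$ in the interior of $H\times[0,1]$, and set
\[
V=\bigl((H\times[0,1])\cup\text{2-handles}\bigr)\,\#\,Z\ \subseteq\ E(C).
\]
We have $H_2(W)=H_2(W_0)\oplus H_2(Z)$, and $H_2(W_0)\cong H_2(W_0,M\times[0,1])$ is generated by the cores of the 2-handles. By (a), each core closes up to a cycle in $V$. Thus $H_2(V)\to H_2(W)$ is onto. Since $Z$ is simply connected, $\pi_1(H)\to\pi_1(V)$ is onto. By (b) and the inclusion $E(L)\subseteq E(C)$, every loop in $V$ therefore lies in $\pi_1(E(C))^{(n)}$. By Proposition~\ref{prop:criterion}, $(M,L)\simeq_n(S^3,L')$.

This proves that $\Psi:\C^\mu/{\simeq_n}\to\widehat\C^\mu/{\simeq_n}$ is onto. It is injective because the relation on its domain is the restriction of the relation on its target.
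\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
Injectivity is the equality $\F_n=\Psi^{-1}(\widehat\F_n)$. Given a knot $(M,K)$, Theorem~\ref{thm:link} provides $K'$ with $(M,K)\simeq_n(S^3,K')$. By Proposition~\ref{prop:knots} their difference lies in $\widehat\F_n$, which gives surjectivity.
\end{proof}

\section{Application: smooth solvable concordances}\label{sect:app}

Call an $n$-solvable concordance $(W,C)$ \emph{smooth} if $W$ and $C$ are both smooth. The Rohlin invariant of a homology sphere $M$ is $\sigma(X)/8$ modulo $2$, where $X$ is any compact smooth spin 4-manifold bounded by $M$ and $\sigma$ is the signature \cite[Section 5.7]{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
If a smooth $(W,C)$ exists, then filling in $S^3$ with a 4-ball gives a smooth spin manifold of signature zero bounded by $M$. So the Rohlin invariant vanishes.

Conversely, suppose that it vanishes. Then the smooth manifold $W_0$ in the proof of Proposition~\ref{prop:cobordism} has signature divisible by $16$. The K3 surface is smooth, simply connected and spin, with signature $-16$. In place of (F), take $Z$ to be a connected sum of suitably oriented K3 surfaces, or $S^4$, with $\sigma(Z)=-\sigma(W_0)$. Every even unimodular form of signature zero is hyperbolic \cite[Chapter V]{Serre}. Hence $W_0\#Z$ is a smooth cobordism with all the properties in Proposition~\ref{prop:cobordism}. The proof of Theorem~\ref{thm:link} applies to it unchanged, and the annuli $L\times[0,1]$ are smooth.
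\end{proof}

\end{document}
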